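\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm O}
\newcommand{\Conv}{\mathrm{Conv}}

\title{Gromov--Thurston manifolds and anti-de Sitter reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Monclair, Schlenker and Tholozan, every Gromov--Thurston cone-manifold of dimension $d\geq 3$ whose cone angle exceeds $2\pi$ is the future boundary of the convex core of a quasifuchsian anti-de Sitter spacetime. We give a short proof with an explicit holonomy. The universal cover of one piece of the manifold is a convex polyhedron of $\HH^d$. We tilt its walls into $\AdS^{d+1}$ by a suitable constant and reflect in them. The orbit of the polyhedron is the required hypersurface.
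\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

The Gromov--Thurston manifolds \cite{GT} are ramified covers, made of $2k$ copies of a hyperbolic piece with a corner of angle $\pi/n$. They carry a hyperbolic metric with cone angle $2\pi k/n$ along a submanifold of codimension $2$. In dimension at least $4$ they provide closed negatively curved manifolds with no smooth hyperbolic metric, and it is natural to look for other geometric structures on them. Kapovich \cite{Kap} found convex projective structures on examples with $k<n$. For $k>n$, Monclair, Schlenker and Tholozan \cite{MST} showed that anti-de Sitter (AdS) geometry applies.

\subsection{Gromov--Thurston manifolds as boundaries of convex cores}

Our purpose is to give a simpler proof of the main result of \cite{MST}, which is Theorem 1.1 there. The terms are defined in Sections \ref{sc:GT} and \ref{sc:AdS}.

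\begin{theorem}[Monclair--Schlenker--Tholozan]\label{tm:main}
Every Gromov--Thurston cone-manifold $M$ of dimension $d\geq 3$ whose cone angle exceeds $2\pi$ is isometric to the future boundary of the convex core of some $(d+1)$-dimensional quasifuchsian AdS spacetime.
\end{theorem}

The original proof goes from local to global. It models the singular locus on a spacelike polygon in the de Sitter plane, assembles the models into an atlas of Lipschitz spacelike immersions, and develops this atlas. It then shows that complete spacelike immersions are acausal embeddings, and that local convexity implies global convexity.

\subsection{Tilting the walls of a polyhedron}

We write the hypersurface down globally instead. The universal cover of one piece of $M$ is a convex polyhedron $P\subset\HH^d$, with outward unit normals $e_i\in\R^{d,1}$. Add a vector $t$ of square $-1$, orthogonal to $\R^{d,1}$, and set
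\[
a_i=\cosh\theta\; e_i+\sinh\theta\; t,\qquad\text{where}\qquad
\cosh\theta=\frac{\cos(\pi/2k)}{\cos(\pi/2n)}~.
\]
The wall $a_i^\perp$ meets $\HH^d$ along the old wall $e_i^\perp$, but adjacent walls now make an angle $\pi/k$. The hypersurface is the orbit of $P$ under the reflections in the new walls. If $y\in P$ and $w$ is a product of these reflections, then $wy-y$ is a non-negative combination of the $a_i$. Pairing it with a point of $P$ shows that the orbit is embedded and acausal. Pairing it with $t$ shows that the orbit is convex.

No atlas, polygon or local-to-global theorem is needed. Apart from invariance of domain and Minkowski's theorem on extreme points, the only result we quote is the Mess--Barbot construction of a spacetime from a cocompact acausal hypersurface, which \cite{MST} quotes as well.

\begin{remark}
We obtain Theorem \ref{tm:main} for all $d\geq 3$ and all $k>n$, with no extra hypothesis. The further results of \cite{MST}, such as the $(2k-3)$-parameter deformation of these spacetimes, are not addressed here.
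\end{remark}

\subsection{Earlier work on reflection groups}

The positivity of $wy-y$ is due to Tits and Vinberg \cite{Bou,Vin}. We also use a lemma of Andreev \cite{And} on acute-angled polyhedra. Since $P$ has infinitely many facets, we include proofs of both.

Reflection groups were used to produce convex cocompact subgroups of $\OO(p,q)$ by Danciger--Gu\'eritaud--Kassel \cite{DGK}. Lee--Marquis \cite{LM} obtained in this way, from finitely generated Coxeter groups, quasifuchsian AdS groups which are not lattices, for $4\leq d\leq 8$. Closest to our construction is that of Douba \cite{Dou}. Following a suggestion in \cite[\S 3.7]{GT}, he changes one dihedral angle of a right-angled polyhedron of $\HH^4$ by moving two of its walls in $\HH^5$, after making sure that there is enough room around them. In anti-de Sitter space no room is needed (Remark \ref{rk:sign}). To our knowledge, Theorem \ref{tm:main} has not been proved by this method before.

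\subsection{Outline of the paper}

Section \ref{sc:GT} describes $M$ in terms of $P$ and a Coxeter group. Section \ref{sc:AdS} fixes the AdS vocabulary. The representation and the two basic inequalities are in Section \ref{sc:refl}, and Theorem \ref{tm:main} is deduced from them in Section \ref{sc:geom}.

\section{Gromov--Thurston cone-manifolds}\label{sc:GT}

In this section we recall the definition of $M$ and tile a covering of it by copies of a convex polyhedron.

\subsection{Dihedral manifolds and their pieces}

The starting point \cite{GT,MST} is a closed oriented hyperbolic $d$-manifold $M_0$ with an isometric action of a dihedral group of order $2n$, $n\geq 2$, generated by two reflections. The mirrors of the group cut $M_0$ into $2n$ isometric pieces. Let $V$ be one of them. It is a compact connected hyperbolic manifold with corners. Its boundary is the union of two totally geodesic hypersurfaces $H_1,H_2$, which meet along their common boundary $S$ with interior angle $\pi/n$.

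Let $D_k=\langle\sigma_1,\sigma_2\mid\sigma_1^2,\sigma_2^2,(\sigma_1\sigma_2)^k\rangle$. For $v\in V$, let $D(v)$ be the subgroup generated by those $\sigma_j$ for which $v\in H_j$.

\begin{defi}
The \emph{Gromov--Thurston cone-manifold} with $2k$ pieces is
\[
M=(D_k\times V)/\sim~,\qquad (g,v)\sim(gh,v)\ \text{ for } h\in D(v)~.
\]
\end{defi}

Thus $M$ consists of $2k$ copies of $V$, glued cyclically along $H_1$ and $H_2$ in turn. This is the manifold denoted by $M^{k/n}$ in \cite{MST}. Its cone angle is $2\pi k/n$, so from now on $k>n$.

\subsection{The polyhedron covering a piece}

We view $\HH^d$ as a sheet of the hyperboloid $\langle x,x\rangle=-1$ in $\R^{d,1}$. The mirrors of $M_0$ lift to a locally finite family of hyperplanes. Let $P$ be the closure of a complementary region lying over $V$. It is a convex polyhedron, and $V=\Delta\backslash P$, where $\Delta\subset\SO_\circ(d,1)$ is the stabilizer of $P$ in $\pi_1(M_0)$.

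Let $(F_i)_{i\in I}$ be the facets of $P$ and $e_i$ their outward unit normals, so that $\langle x,e_i\rangle\leq 0$ on $P$. Each $F_i$ lies over $H_{\tau(i)}$ for a unique \emph{type} $\tau(i)\in\{1,2\}$. A point of $P$ belongs to at most two facets. Two distinct facets which meet are called \emph{adjacent}. They have different types and satisfy $\langle e_i,e_j\rangle=-\cos(\pi/n)$.

\begin{lemma}[Andreev]\label{lm:andreev}
If $F_i$ and $F_j$ are disjoint, then $\langle e_i,e_j\rangle\leq -1$.
\end{lemma}

\begin{proof}
Let $\pi_i$ be the orthogonal projection of $\HH^d$ to the hyperplane containing $F_i$. We claim that $\pi_i(P)\subset F_i$. Let $x\in P\setminus F_i$, let $y$ be the point of $F_i$ closest to $x$, and let $u$ be the direction of $[y,x]$ at $y$. Then $u$ makes an angle at least $\pi/2$ with every direction of $F_i$ at $y$. If $y$ lies on no other facet, this gives $u\perp F_i$. Otherwise $u$ is orthogonal to the codimension $2$ face through $y$. It then lies in a plane sector of angle $\pi/n\leq\pi/2$, one side of which is tangent to $F_i$, and again $u\perp F_i$. So $y=\pi_i(x)$, which proves the claim.

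The point $\pi_i(x)$ is a positive multiple of $x-\langle x,e_i\rangle e_i$. Take $x\in F_j$. Since $\langle x,e_i\rangle<0$, the inequality $\langle\pi_i(x),e_j\rangle\leq 0$ gives $\langle e_i,e_j\rangle\leq 0$. If we had $\langle e_i,e_j\rangle>-1$, the two hyperplanes would intersect. Applying $\pi_i$ and $\pi_j$ alternately to $x$ would then give a convergent sequence, whose limit lies in $F_i\cap F_j$ by the claim. This is a contradiction.
\end{proof}

\subsection{A covering tiled by a Coxeter group}

Consider the Coxeter group
\[
W=\big\langle\, s_i,\ i\in I \ \big|\ s_i^2=1,\ (s_is_j)^k=1\text{ for $F_i$, $F_j$ adjacent}\,\big\rangle~.
\]
The group $\Delta$ permutes the facets, preserving types and adjacency. We can therefore form $G=W\rtimes\Delta$ and define a surjective homomorphism
\[
\chi:G\to D_k~,\qquad \chi(s_i)=\sigma_{\tau(i)}~,\qquad\chi(\Delta)=1~.
\]
Let $\Gamma=\ker\chi$. For $x\in P$, let $W_x$ be generated by the $s_i$ such that $x\in F_i$. Following the usual construction \cite{Vin}, \cite[Chapter 5]{Dav}, set
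\[
X=(W\times P)/\sim~,\qquad (w,x)\sim(wu,x)\ \text{ for } u\in W_x~.
\]
The group $G$ acts on $X$ by $w'\delta\cdot[w,x]=[w'\delta w\delta^{-1},\delta x]$, for $w'\in W$ and $\delta\in\Delta$. We write $\bar x\in V$ for the image of $x\in P$.

\begin{lemma}\label{lm:cover}
The map $q:X\to M$, $[w,x]\mapsto[\chi(w),\bar x]$, is a locally isometric Galois covering with group $\Gamma$. In particular $X$ is a $d$-manifold on which $\Gamma$ acts freely, properly discontinuously and cocompactly.
\end{lemma}

\begin{proof}
By the defining relations, $\chi$ restricts to an isomorphism $W_x\to D(\bar x)$. Let $B$ be a small open ball of $P$ around $x$, which embeds in $V$ and meets only the facets containing $x$. Then $q$ maps the image $U\subset X$ of $W_x\times B$ isometrically onto the open set $q(U)$. The part of $X$ lying over $\bar B\subset V$ is the disjoint union of the $gU$, $g\in G/W_x$. The part of $M$ lying over $\bar B$ is the disjoint union of the $h\,q(U)$, $h\in D_k/D(\bar x)$. Finally $q$ is $\chi$-equivariant, and $\Gamma$ acts simply transitively on each fiber of $G/W_x\to D_k/D(\bar x)$, because it is normal and meets $W_x$ trivially.
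\end{proof}

\section{Globally hyperbolic AdS manifolds}\label{sc:AdS}

This section contains only definitions and one classical theorem. We refer to \cite{Mess,BM} for details.

\subsection{Anti-de Sitter space}

Write $\R^{d,2}=\R^{d,1}\oplus\R t$, an orthogonal sum with $\langle t,t\rangle=-1$, and
\[
\AdS^{d+1}=\{x\in\R^{d,2}\mid\langle x,x\rangle=-1\}\supset\HH^d~.
\]
Timelike geodesics are the intersections of $\AdS^{d+1}$ with negative definite planes. The vector $t$ is normal to $\HH^d$ at every point, and we choose the time orientation for which it points to the past. The \emph{past side} of $\HH^d$ is then the half-space $\langle t,\cdot\rangle\leq 0$. The images of $\HH^d$ under isometries are the \emph{spacelike hyperplanes}. The group $\SO_\circ(d,2)$ consists of the elements of $\OO(d,2)$ which have determinant $1$ and preserve the time orientation.

\subsection{Acausal graphs and spacetimes}

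\begin{defi}
A subset $\Sigma\subset\AdS^{d+1}$ is an \emph{entire acausal graph} if
\begin{enumerate}
\item $\langle x,y\rangle<-1$ for all distinct $x,y\in\Sigma$,
\item for every negative definite plane $\Pi$, the orthogonal projection $\Sigma\to\Pi^\perp$ is a homeomorphism.
\end{enumerate}
It is \emph{past-convex} if each of its points lies on a spacelike hyperplane which has $\Sigma$ on its past side.
\end{defi}

In the conformal model of $\AdS^{d+1}$, such a $\Sigma$ is the graph of a distance-decreasing function on the open hemisphere. By (2), it meets every timelike geodesic. Its \emph{boundary at infinity} $\Lambda$ is the set of non-zero null vectors which are limits of positive multiples of points of $\Sigma$. Set
\[
\Omega(\Lambda)=\{x\in\AdS^{d+1}\mid\langle x,\xi\rangle<0\text{ for all }\xi\in\Lambda\}~.
\]

An AdS spacetime is \emph{GHMC} if it has a compact Cauchy hypersurface and is maximal among such spacetimes. The following is due to Mess \cite{Mess} for $d=2$ and to Barbot in general. See \cite{Bar08} and \cite[\S\S 3--4]{BM}, as well as \cite[Proposition 3.13]{Tre} for the fact that $\Omega(\Lambda)$ is the domain of dependence of $\Sigma$.

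\begin{theorem}[Mess, Barbot]\label{tm:mess}
Suppose that a subgroup $\Gamma$ of $\SO_\circ(d,2)$ preserves an entire acausal graph $\Sigma$, and that its action on $\Sigma$ is free, properly discontinuous and cocompact. Then $\Sigma\subset\Omega(\Lambda)$, the action on $\Omega(\Lambda)$ is free and properly discontinuous, and $N=\Gamma\backslash\Omega(\Lambda)$ is a GHMC AdS spacetime with Cauchy hypersurface $\Gamma\backslash\Sigma$.
\end{theorem}

\subsection{The convex core}

As in \cite{MST}, we call $N$ \emph{quasifuchsian} if it has a convex Cauchy hypersurface. This is equivalent to the acausality of $\Lambda$, and to the Gromov hyperbolicity of $\Gamma$ \cite{BM,Bar15}.

Let $\Conv(\Lambda)$ be the set of points of $\AdS^{d+1}$ which are finite sums of vectors of $\Lambda$. Its \emph{future boundary} $\partial_+\Conv(\Lambda)$ consists of those of its points from which no future-directed timelike segment contained in $\Conv(\Lambda)$ starts. The \emph{convex core} of a quasifuchsian $N$ is $\Gamma\backslash\Conv(\Lambda)$, with future boundary $\Gamma\backslash\partial_+\Conv(\Lambda)$.

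\section{Reflections in anti-de Sitter space}\label{sc:refl}

We now make $G$ act on $\R^{d,2}$ and prove the two inequalities on which the construction rests.

\subsection{The tilted walls}

Since $k>n\geq 2$, there is a unique $\theta>0$ with $\cosh\theta=\cos(\pi/2k)/\cos(\pi/2n)$. The vectors $a_i=\cosh\theta\,e_i+\sinh\theta\,t$ satisfy
\begin{equation}\label{eq:tilt}
1-\langle a_i,a_j\rangle=\cosh^2\theta\,\big(1-\langle e_i,e_j\rangle\big)~.
\end{equation}
From $1+\cos\alpha=2\cos^2(\alpha/2)$ and Lemma \ref{lm:andreev}, we get
\begin{equation}\label{eq:gram}
\langle a_i,a_i\rangle=1~,\qquad
\begin{cases}
\langle a_i,a_j\rangle=-\cos(\pi/k)&\text{if $F_i$, $F_j$ are adjacent,}\\
\langle a_i,a_j\rangle\leq-1&\text{if $F_i$, $F_j$ are disjoint.}
\end{cases}
\end{equation}
For adjacent facets, the product of the reflections in $a_i^\perp$ and $a_j^\perp$ is thus a rotation of order $k$. Extend the elements of $\Delta$ to $\R^{d,2}$ by fixing $t$. They permute the $a_i$ as they permute the facets. Hence there is a representation
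\[
\rho:G\to\OO(d,2)~,\qquad\rho(s_i)x=x-2\langle x,a_i\rangle a_i~,\qquad\rho(\delta)=\delta\ \text{ for }\delta\in\Delta~.
\]
We write $gx$ for $\rho(g)x$. Each $s_i$ fixes a timelike hypersurface pointwise, so $\rho(G)$ preserves the time orientation. An element of $\Gamma$ involves an even number of reflections, so $\rho(\Gamma)\subset\SO_\circ(d,2)$.

Note that $\langle t,a_i\rangle=-\sinh\theta<0$, and that for $x\in P$ we have $\langle x,a_i\rangle=\cosh\theta\,\langle x,e_i\rangle\leq 0$, with equality exactly when $x\in F_i$. In particular $W_x$ fixes $x$.

\begin{remark}\label{rk:sign}
If one tilts into $\HH^{d+1}$ instead, the factor in \eqref{eq:tilt} becomes $\cos^2\theta<1$, and disjoint walls may come to intersect. Here the factor exceeds $1$, so they never do.
\end{remark}

\subsection{Positivity}

Let $A$ be the set of finite non-negative linear combinations of the $a_i$. A word in the $s_i$ is \emph{reduced} if no shorter word represents the same element of $W$. The proof of the next lemma is the classical one, as in \cite[\S 5.4]{Hum}.

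\begin{lemma}[Tits, Vinberg]\label{lm:tits}
If no reduced word for $w\in W$ ends with $s_i$, then $wa_i\in A$.
\end{lemma}

\begin{proof}
We use induction on the length of $w$, the case $w=1$ being clear. Let $s_j$ be the last letter of some reduced word for $w$, so $j\neq i$. Among the reduced words for $w$, choose one whose final block $u$ of letters $s_i,s_j$ is as long as possible, and write $w=vu$. Then $v$ is shorter than $w$, and no reduced word for $v$ ends with $s_i$ or $s_j$. So $va_i$ and $va_j$ belong to $A$, and it suffices to show that $ua_i$ is a non-negative combination of $a_i$ and $a_j$.

The block $u$ is alternating and ends with $s_j$. Let $m$ be its length and let $b=-\langle a_i,a_j\rangle$. Applying the reflections one at a time shows that $ua_i$ is a combination of $a_i$ and $a_j$ with coefficients $c_m$ and $c_{m+1}$, in some order, where
\[
c_0=0~,\qquad c_1=1~,\qquad c_{l+1}=2b\,c_l-c_{l-1}~.
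\]
If $F_i$ and $F_j$ are disjoint, then $b\geq 1$ by \eqref{eq:gram}, and the sequence $(c_l)$ increases. If they are adjacent, then $c_l=\sin(l\pi/k)/\sin(\pi/k)$. In this case $m<k$, for otherwise the relation $(s_is_j)^k=1$ would give a reduced word for $w$ ending with $s_i$. In both cases $c_m,c_{m+1}\geq 0$.
\end{proof}

\begin{prop}\label{pr:ineq}
For all $x,y\in P$ and $w\in W$,
\begin{itemize}
\item[(a)] $\langle t,wy\rangle\leq 0$,
\item[(b)] $\langle x,wy\rangle\leq-1$, with equality only if $x=y$ and $w\in W_x$.
\end{itemize}
\end{prop}

\begin{proof}
Take a reduced word $w=s_{i_1}\cdots s_{i_m}$ and set $w_l=s_{i_1}\cdots s_{i_l}$, $w_0=1$. Summing the differences $w_ly-w_{l-1}y$ gives
\[
wy=y+\sum_{l=1}^m\big(-2\langle y,a_{i_l}\rangle\big)\,w_{l-1}a_{i_l}~.
\]
The coefficients are non-negative, and $w_{l-1}a_{i_l}\in A$ by Lemma \ref{lm:tits}. Since $\langle t,\cdot\rangle$ and $\langle x,\cdot\rangle$ are non-positive on $A$, we obtain
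\[
\langle t,wy\rangle\leq\langle t,y\rangle=0\qquad\text{and}\qquad\langle x,wy\rangle\leq\langle x,y\rangle\leq-1~.
\]
If $\langle x,wy\rangle=-1$, then $x=y$ and $\langle x,a_{i_l}\rangle\langle x,w_{l-1}a_{i_l}\rangle=0$ for every $l$. When $w_{l-1}\in W_x$, this reads $\langle x,a_{i_l}\rangle^2=0$, so that $x\in F_{i_l}$ and $w_l\in W_x$. By induction, $w\in W_x$.
\end{proof}

\section{Geometrization}\label{sc:geom}

Consider the continuous $\rho$-equivariant map
\[
f:X\to\AdS^{d+1}~,\qquad f([w,x])=wx~,
\]
and its image $\Sigma=\bigcup_{w\in W}wP$. It remains to check that Theorem \ref{tm:mess} applies to $\Sigma$, and to locate the convex core.

\subsection{The orbit of the polyhedron}

\begin{prop}\label{pr:graph}
The set $\Sigma$ is a past-convex entire acausal graph, and $f:X\to\Sigma$ is a homeomorphism.
\end{prop}

\begin{proof}
By Proposition \ref{pr:ineq}(b), distinct points $z,z'\in X$ satisfy $\langle f(z),f(z')\rangle<-1$. Equivalently,
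\[
Q(z,z'):=\langle f(z)-f(z'),f(z)-f(z')\rangle>0~.
\]
Let $\Pi$ be a negative definite plane, and let $\varphi$ be $f$ followed by the orthogonal projection to the Euclidean space $\Pi^\perp\simeq\R^d$. Then
\[
\|\varphi(z)-\varphi(z')\|^2\geq Q(z,z')~.
\]
So $\varphi$ is injective, hence open by invariance of domain.

To see that $\varphi$ is onto, choose a compact set $L$ with $\Gamma L=X$, and a relatively compact open set $U\supset L$. There is $\varepsilon>0$ such that $Q\geq\varepsilon^2$ on $L\times\partial U$. Let $z\in X$, say $z\in\gamma L$ with $\gamma\in\Gamma$. The open set $\varphi(\gamma U)$ contains $\varphi(z)$. Its boundary lies in $\varphi(\gamma\,\partial U)$, which is at distance at least $\varepsilon$ from $\varphi(z)$ because $Q$ is $\Gamma$-invariant. Hence $\varphi(X)$ contains the open $\varepsilon$-ball around each of its points, and $\varphi(X)=\Pi^\perp$.

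Thus $\varphi$ is a homeomorphism, and so are $f:X\to\Sigma$ and the projection $\Sigma\to\Pi^\perp$. Finally, $\Sigma$ lies on the past side of $\HH^d\supset P$ by Proposition \ref{pr:ineq}(a). Being $W$-invariant, it lies on the past side of $w\HH^d\supset wP$ for every $w\in W$.
\end{proof}

\subsection{The future boundary of the convex core}

Let $\Lambda$ be the boundary at infinity of $\Sigma$. The hypothesis $d\geq 3$ enters only in the next proof, through an argument on extreme points which is also used in \cite{MST}.

\begin{prop}\label{pr:core}
We have $\Sigma=\partial_+\Conv(\Lambda)$.
\end{prop}

\begin{proof}
Write $K=\Conv(\Lambda)$. The closure of $P$ in the Klein model of $\HH^d$ is a compact convex set. No point of $P$ is extreme in it, since $P$ has no face of dimension less than $d-2\geq 1$. By Minkowski's theorem it is the convex hull of its ideal points, and these lie in $\Lambda$. So $P\subset K$.

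The inequality $\langle t,\cdot\rangle\leq 0$ passes from $\Sigma$ to $\Lambda$, and then to $K$. A future-directed timelike geodesic starting on $P$ immediately enters the region $\langle t,\cdot\rangle>0$. Hence $P\subset\partial_+K$, and $\Sigma\subset\partial_+K$ by $W$-invariance.

Conversely, let $z\in\partial_+K$. A timelike geodesic through $z$ meets $\Sigma$ at some point $x$. The inequality $\langle\cdot,\cdot\rangle\leq 0$ passes from $\Sigma\times\Sigma$ to $\Lambda\times\Lambda$ and to $K\times K$, so $x\neq-z$. If $x\neq z$, the shorter arc of the geodesic between $x$ and $z$ is therefore a timelike segment contained in $K$. Its past endpoint is not in $\partial_+K$, although both $x$ and $z$ are. So $z=x\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
By Lemma \ref{lm:cover} and Proposition \ref{pr:graph}, $\rho$ embeds $\Gamma$ in $\SO_\circ(d,2)$ as a group acting freely, properly discontinuously and cocompactly on the entire acausal graph $\Sigma$. Theorem \ref{tm:mess} provides a GHMC AdS spacetime $N=\rho(\Gamma)\backslash\Omega(\Lambda)$ of dimension $d+1$, with Cauchy hypersurface $\rho(\Gamma)\backslash\Sigma$. This hypersurface is past-convex, so $N$ is quasifuchsian. By Proposition \ref{pr:core}, it is the future boundary of the convex core of $N$.

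The homeomorphism $f$ maps each tile of the locally finite tiling of $X$ isometrically onto a totally geodesic spacelike polyhedron $wP$. It is therefore an isometry for the induced path metric on $\Sigma$, and it descends to an isometry from $M=\Gamma\backslash X$ to $\rho(\Gamma)\backslash\Sigma$.
\end{proof}

\begin{remark}
Since $X\simeq\R^d$, we have $\Gamma=\pi_1(M)$, and the holonomy of $N$ is the restriction of $\rho$ to $\ker\chi$. The tiles $P$ and $s_iP$ have unit normals $t$ and $s_it$, with $\langle t,s_it\rangle=-\cosh 2\theta$. So every bending angle equals $2\theta$, and $N$ is the spacetime which \cite{MST} associates to a regular polygon.
\end{remark}

\end{document}
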